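# From discrete to continuous-time ARMA processes: A B-spline solution of the embedding problem

Claude

*Autonomous unpublished manuscript*

**Abstract**—This paper characterizes the discrete-time ARMA processes that are *embeddable*, meaning that they have the covariance of a sampled CARMA (continuous-time autoregressive moving average) process. The question goes back to Chan and Tong (1987). Two obstructions were known: (1) a moving-average order that is not smaller than the autoregressive one, and (2) a moving-average zero on the unit circle. We prove that there is no other. We also obtain necessary and sufficient conditions for vector processes, integrated processes and time averages. The main tool is the compactly-supported exponential B-spline that generates the increments of a CARMA process. We show that its Gram matrix can be prescribed exactly once aliased copies of the poles are admitted. The construction has the optimal rate: for a fixed autoregressive part, the least order of an embedding grows like the logarithm of the dynamic range of the moving-average spectrum. In particular, it cannot be bounded in terms of the ARMA orders alone.

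## I. Introduction

Unser, Tafti, Amini and Kirshner have given a transparent account of the sampling of CARMA processes [1]. They apply the finite-difference operator that annihilates the modes of the system. What remains is white noise smoothed by a compactly-supported exponential B-spline [2], and the correlations of this B-spline are the moving-average part of the sampled process. This makes explicit the classical fact that a sampled CARMA process is a discrete ARMA process [3], [4].

Someone who has fitted an ARMA$(p,q)$ model to data faces the opposite question: could the data have come from a linear stochastic differential equation? This is the *embedding problem*. Chan and Tong observed that an AR(1) process need not come from a first-order equation [5]. He and Wang asserted that $q<p$ always suffices, with one additional order for each negative autoregressive root [6]. Brockwell disproved their bound, and embedded every AR(2) process with complex roots in an equation of order at most four [7]. Brockwell and Brockwell then showed that a moving-average zero on the unit circle excludes embeddings of all orders [8].

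The characterization of the embeddable processes was left open in the survey [9]. Conditions for particular orders and families of models are given in [10]–[12]. General ARMA processes have also been interpolated by processes outside the CARMA class [13], [14]. We know of no earlier criterion that decides the CARMA question in general, even for pure autoregressions of arbitrary order.

Our approach is to run the mechanism of [1] backwards: we prescribe the correlations and look for the B-spline. A B-spline of length $p$ is usually built from $p$ poles, which leaves too little freedom. However, the difference operator also annihilates the modes of all the aliased poles $\alpha+2\pi jk$. These can be added without lengthening the B-spline, and they allow each of its pieces to approximate an arbitrary shape. Strict positivity of the spectrum then turns the approximation into an identity.

**Table I. Necessary and sufficient conditions for embeddability**

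| Discrete model | Observation | Condition |
|---|---|---|
| ARMA$(p,q)$ | samples | $q<p$; no MA zero on the unit circle |
| Vector ARMA with spectrum $\Phi$ | samples | $\Phi(0)=0$; $\ker\Phi(e^{j\omega})$ independent of $\omega$ |
| ARIMA$(p,n,q)$ | samples | $q<p+n$; no MA zero on the unit circle |
| ARMA$(p,q)$ | time averages | $q\le p$; no MA zero on the unit circle, except possibly a simple one at $1$ |

The contributions of the paper are:

- The exact synthesis of generalized increments with any strictly positive moving-average spectrum of admissible length, without any stability assumption (Theorem 1).
- The solution of the embedding problem in the settings of Table I (Theorems 2 and 4).
- Upper and lower bounds on the least order of an embedding, which have the same logarithmic growth (Theorem 3).
- A proof that, in the scalar case, the CARMA embeddings are dense among all stationary interpolations with a spectral density (Corollary 2).

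Section II recalls the sampling relations and the known obstructions. Section III constructs the B-splines, and Section IV derives the embedding theorems. Section V summarizes the construction as an algorithm, and Section VI gives examples. The inequality behind the lower bound is proved in the appendix.

## II. Review of the sampling relations

The sampling step is $1$, $\|\cdot\|$ is the spectral norm, and $\succeq$ is the positive-semidefinite order. Table II lists the main notations.

**Table II. Summary of notations**

| Symbol | Description | Defining formula |
|---|---|---|
| $\rho$ | impulse response | $\rho(t)=\mathbf 1_+(t)\,Ce^{At}B$ |
| $f$ | continuous-domain spectrum | $f(\zeta)=H(\zeta)H(-\zeta)^\top$ |
| $\mathcal Pf$ | periodized spectrum | $\mathcal Pf(e^\zeta)=\sum_k f(\zeta+2\pi jk)$ |
| $D$ | localization filter | $D(z)=\sum_{l=0}^pD_lz^{-l}$ |
| $\Delta$ | difference operator | $\Delta s(t)=\sum_{l=0}^pD_l\,s(t-l)$ |
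| $\beta$ | generalized B-spline | $\beta=\Delta\rho$ |
| $u$ | increment process | $u[k]=(\beta*w)(k)$ |

### A. Discrete and continuous-time models

A *rational spectrum* is a $d\times d$ rational matrix $\Phi(z)$ with real coefficients and no pole on the unit circle, such that $\Phi(z)=\Phi(1/z)^\top$ and $\Phi(e^{j\omega})\succeq0$. These are the spectra $\sum_k\mathbb E\{y[k]y[0]^\top\}z^{-k}$ of the centered stationary ARMA processes in $\mathbb R^d$. For a scalar ARMA$(p,q)$ process,
$$
\Phi(z)=\sigma^2\,\frac{\Theta(z)\Theta(1/z)}{D(z)D(1/z)},\qquad\sigma>0, \tag{1}
$$
where $D$ and $\Theta$ are polynomials in $z^{-1}$ with constant term $1$ and exact degrees $p$ and $q$. The zeros of $D$ lie inside the unit circle. Since $\Phi$ behaves like $z^{p-q}$ at the origin, $q<p$ is equivalent to $\Phi(0)=0$.

Let $w$ be a white noise of any finite dimension, namely the derivative of a centered Lévy process with identity covariance. A *CARMA process of order $N$* is
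$$
s=\rho*w,\qquad \rho(t)=\mathbf 1_+(t)\,Ce^{At}B,
$$
where $A,B,C$ are real and $A$ is an $N\times N$ matrix with eigenvalues in the open left half-plane (cf. [15]). Its spectral density is $f(j\omega)$, where
$$
f(\zeta)=H(\zeta)H(-\zeta)^\top,\qquad H(\zeta)=C(\zeta I-A)^{-1}B .
$$
For $d=1$, spectral factorization shows that the CARMA spectra are exactly the even real rational functions that are $O(\zeta^{-2})$ at infinity, and finite and non-negative on the imaginary axis. Each of them is realized, without increasing the order, by a scalar equation $P(\frac{d}{dt})s=Q(\frac d{dt})w$ with $\deg Q<\deg P$.

**Definition 1.** A rational spectrum $\Phi$ is *embeddable* if it is the spectrum of the samples $s[k]=s(k)$ of some CARMA process. The least order of such a process is denoted by $N(\Phi)$.

This is the notion studied in [5]–[8]. For Gaussian processes, it amounts to equality in law.

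### B. Aliasing and the two obstructions

By Poisson's summation formula, the samples of $s$ have the spectrum
$$
\mathcal Pf(e^{\zeta})=\sum_{k\in\mathbb Z}f(\zeta+2\pi jk). \tag{2}
$$
The following facts are known. For $d=1$, the second one is the obstruction found in [8].

**Property 1 (Obstructions).**

1. If $f$ is rational and $O(\zeta^{-2})$ at infinity, then $\mathcal Pf$ is rational and vanishes at $z=0$ and $z=\infty$.
2. If $f$ is a CARMA spectrum, then $\ker\mathcal Pf(e^{j\omega})$ does not depend on $\omega$.

*Proof:* The series (2) converges locally uniformly away from the poles and is $2\pi j$-periodic. It therefore defines a meromorphic function of $z=e^\zeta$ on $\mathbb C\setminus\{0\}$ with finitely many poles. For large $|\mathrm{Re}\,\zeta|$, it is bounded by a multiple of $\sum_k|\zeta+2\pi jk|^{-2}$, which tends uniformly to zero. This proves the first claim. Next,
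$$
v^*\,\mathcal Pf(e^{j\omega})\,v=\sum_k\|v^*H(j\omega+2\pi jk)\|^2 .
$$
A rational function with infinitely many zeros vanishes identically. Hence the kernel is $\{v:v^*H\equiv0\}$ for every $\omega$. ∎

## III. Generalized increments with prescribed correlations

In this section, $p\ge1$ and $D(z)=\sum_{l=0}^pD_lz^{-l}$ has real $d\times d$ coefficients, with $D_0=I$ and $\det D_p\ne0$. No stability is assumed. The target spectrum for the increments is a Laurent polynomial with real coefficients,
$$
\Gamma(z)=\sum_{|k|<p}\gamma[k]z^{-k}=\Gamma(1/z)^\top,\qquad \Gamma(e^{j\omega})\succeq\delta I,\quad\delta>0. \tag{3}
$$
We set $\mu=\operatorname{tr}\gamma[0]$, so that $\mu\ge\delta$.

### A. B-splines and their Gram matrices

We write elements of $\mathbb R^{pd}$ in blocks, $b=(b_0,\dots,b_{p-1})$, with the convention $b_p=0$. The companion matrix $F$ is defined by
$$
(Fb)_l=b_{l+1}-D_{l+1}b_0,\qquad 0\le l<p .
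$$
It is invertible because $D_p$ is. Its eigenvalues are zeros of $\det D(z)$, since $Fb=zb$ with $b\neq0$ implies $b_0\ne0$ and $D(z)b_0=0$. We also set
$$
V(z)=[\,I,\ z^{-1}I,\ \dots,\ z^{-(p-1)}I\,].
$$
The next statement is the localization principle of [1], written for the individual pieces of the B-spline.

**Property 2 (Pieces of the B-spline).** Let $b(t)$ be a continuous real matrix function with $pd$ rows such that $b(t+1)=Fb(t)$ for all $t\in\mathbb R$. Let $\rho=\mathbf 1_+b_0$. Then $\beta=\Delta\rho$ vanishes outside $[0,p)$, and
$$
\beta(t+l)=b_l(t),\qquad 0\le t<1,\quad 0\le l<p .
$$
The sequence $u[k]=(\beta*w)(k)$ is stationary, with spectrum
$$
V(z)\,G\,V(1/z)^\top,\qquad G=\int_0^1b(t)b(t)^\top dt .
$$

*Proof:* The recursion reads $b_{l+1}(t)=b_l(t+1)+D_{l+1}b_0(t)$. By induction,
$$
b_l(t)=\sum_{i=0}^lD_i\,b_0(t+l-i),\qquad 0\le l\le p,\quad t\in\mathbb R .
$$
For $l<p$ and $0\le t<1$, the right-hand side is $\beta(t+l)$. For $l=p$, the identity says that $\Delta b_0\equiv0$, so that $\beta$ vanishes on $[p,\infty)$. Finally,
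$$
\mathbb E\{u[k]u[0]^\top\}=\int_{\mathbb R}\beta(t+k)\beta(t)^\top dt=\sum_lG_{l+k,l},
$$
which is the coefficient of $z^{-k}$ in $V(z)GV(1/z)^\top$. ∎

The correlations thus depend on the B-spline only through the Gram matrix of its pieces. A suitable target for that matrix is provided by the standard representation of positive trigonometric polynomials [16].

**Property 3 (Target Gram matrix).** Under (3), there is a real symmetric matrix $G$ such that
$$
\Gamma(z)=V(z)GV(1/z)^\top,\qquad G\succeq\frac\delta pI,\qquad\|G\|\le\mu .
$$

*Proof:* We use the matrix Fejér–Riesz theorem [17]: a matrix Laurent polynomial of degree less than $p$ that is positive semidefinite on the unit circle equals $V(z)\theta\theta^*V(z)^*$ there, for some constant matrix $\theta$. We apply it to $\Gamma-\delta I$. Since the coefficients of $\Gamma$ are real, we may replace $\theta\theta^*$ by its real part, which is still positive semidefinite. As $V(z)V(1/z)^\top=pI$, the matrix
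$$
G=\mathrm{Re}(\theta\theta^*)+(\delta/p)I
$$
represents $\Gamma$. Moreover, $\|G\|\le\operatorname{tr}G=\mu$. ∎

### B. Pulse shaping with aliased poles

We fix a complex matrix $\Lambda$ with $e^\Lambda=F$ and set $\lambda=\|\Lambda\|$. As in Floquet theory, the product of $e^{\Lambda t}$ with a periodic function solves the recursion of Property 2. We choose the periodic factor so that it nearly cancels $e^{\Lambda t}$ on $[0,1]$. To do so with few harmonics, we use the classical cut-off obtained by repeated convolution of rectangles [18, Sec. 1.3].

**Proposition 1 (Approximation of a scalar pulse).** For every integer $m\ge\max(2,\lambda)$, there are a real function $g$ with $\int_0^1g^2=1$ and a $pd\times pd$ matrix function
$$
E(t)=\mathrm{Re}\sum_{|k|\le2m}e^{(\Lambda+2\pi jkI)t}E_k \tag{4}
$$
such that $E(t+1)=FE(t)$ and
$$
\sup_{0\le t\le1}\|E(t)-g(t)I\|\le8e^{2\lambda-m}.
$$

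*Proof:* Let $g_m$ be the $m$-fold convolution of $m\mathbf 1_{[0,1/m]}$. It is continuous, supported in $[0,1]$, and has integral one. Hence $c_m=1/\|g_m\|_{L_2}\le1$. We take $g=c_mg_m$.

The periodic extension of $e^{-\Lambda t}g(t)$ from $[0,1]$ is continuous. With $X_k=\Lambda+2\pi jkI$, its Fourier coefficients are
$$
E_k=\int_0^1g(t)e^{-X_kt}dt=c_m\Big(m\int_0^{1/m}e^{-X_kt}dt\Big)^m. \tag{5}
$$
For $|k|>2m$, we have $\pi|k|\ge\lambda$, so that $\|X_k^{-1}\|\le1/(\pi|k|)$. The last integral in (5) equals $X_k^{-1}(I-e^{-X_k/m})$, and $\|I-e^{-X_k/m}\|\le2e^{\lambda/m}$. Therefore,
$$
\sum_{|k|>2m}\|E_k\|\le2e^\lambda\pi^{-m}\sum_{k>2m}\Big(\frac{2m}k\Big)^m\le2e^\lambda\pi^{-m}\frac{2m}{m-1}\le8e^{\lambda-m}.
$$
The Fourier series thus converges uniformly, and this quantity bounds its truncation error. Multiplication by $e^{\Lambda t}$ increases the error by a factor of at most $e^\lambda$. Taking real parts does not increase it. The recursion holds for each term of the sum in (4), and it survives the passage to real parts because $F$ is real. ∎

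### C. Exact synthesis

We now remove the approximation error by adjusting the covariance of the input.

**Theorem 1 (Synthesis of increments).** Let $\Gamma$ satisfy (3), and let
$$
m=\big\lceil2\lambda+\log(72p\mu/\delta)\big\rceil .
$$
There is a real kernel $\rho(t)=\mathbf 1_+(t)Ce^{At}B$, with $A$ of size $2pd(4m+1)$, such that:

1. $\det D(e^\alpha)=0$ for every eigenvalue $\alpha$ of $A$;
2. $\beta=\Delta\rho$ is supported in $[0,p]$;
3. the spectrum of $u[k]=(\beta*w)(k)$ is exactly $\Gamma$.

If the size of $A$ is unrestricted, one can also require that $\rho$ vanish at $0^+$ to any prescribed order.

*Proof:* Take $G$ from Property 3 and $E$ from Proposition 1. With $\eta=\delta/(p\mu)\le1$, the error in Proposition 1 is at most $\varepsilon=\eta/9$. Consider the linear map
$$
\mathcal T(S)=\int_0^1E(t)\,S\,E(t)^\top dt
$$
on real symmetric matrices. Since $\int_0^1g^2=1$ and $\int_0^1|g|\le1$,
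$$
\|\mathcal T(S)-S\|\le(2\varepsilon+\varepsilon^2)\|S\|\le\frac\eta3\|S\| .
$$
By the Neumann series, $\mathcal T$ is invertible and $S=\mathcal T^{-1}(G)$ satisfies
$$
\|S-G\|\le\frac{\eta/3}{1-\eta/3}\,\mu\le\frac\delta{2p}.
$$
Hence $S$ is positive definite. The function $b(t)=E(t)S^{1/2}$ obeys $b(t+1)=Fb(t)$, and its Gram matrix is exactly $G$. Property 2 gives claims 2 and 3 for $\rho=\mathbf 1_+b_0$.

The sum in (4) has a complex realization whose state matrix is $\operatorname{diag}(X_k)_{|k|\le2m}$. Separating real and imaginary parts gives a real realization of twice the size. Its eigenvalues are those of the $X_k$ and their conjugates. Their exponentials are eigenvalues of the real matrix $F$, which proves claim 1.

For the last statement, fix $\nu\geq 1$ and let $\chi(t)=\sin^{2\nu}(\pi t)$. Use $g=c_2g_2$, and truncate the Fourier series in (4) at $|k|\le K$. Its coefficients are $O(k^{-2})$, so that $E\to gI$ uniformly on $[0,1]$ as $K\to\infty$. Multiply both $E$ and $g$ by $\chi/\|\chi g\|_{L_2}$. This factor is a real trigonometric polynomial of period one, so the recursion and the form of the exponents are preserved. The preceding argument applies for large $K$, and now $\rho(t)=O(t^{2\nu})$ at $0^+$. ∎

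The process $s(t)=\int_0^t\rho(t-\tau)w(\tau)d\tau$ satisfies $\Delta s(k)=u[k]$ for $k\ge p$. Theorem 1 therefore also applies to seasonal, cointegrated and explosive models, provided that $D_p$ is invertible and that (3) holds.

## IV. Connection with discrete-time ARMA processes

### A. The embedding criterion

We can now show that Property 1 lists all the obstructions.

**Theorem 2 (Embedding).** A rational spectrum $\Phi$ is embeddable if and only if

- (i) $\Phi(0)=0$, and
- (ii) $\ker\Phi(e^{j\omega})$ does not depend on $\omega$.

In that case, for every $\nu\ge0$, there is an embedding with $f(\zeta)=O(\zeta^{-2\nu-2})$, that is, with $\nu$ mean-square derivatives.

*Proof:* Necessity is Property 1. For sufficiency, we may assume that $\Phi\not\equiv0$.

Since $\Phi(e^{-j\omega})=\overline{\Phi(e^{j\omega})}$, the common kernel is invariant under conjugation. Let the columns of $U$ be a real orthonormal basis of its orthogonal complement. Then $\Phi=U(U^\top\Phi U)U^\top$, and an embedding $s$ of $U^\top\Phi U$ gives the embedding $Us$ of $\Phi$. We may thus assume that $\Phi$ is positive definite on the unit circle.

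Let $z_1,\dots,z_p$ be the poles of $\Phi$ in the unit disk, each repeated according to its highest order among the entries. They are nonzero by (i). Because $\Phi(z)=\Phi(1/z)^\top$, the other poles are their reciprocals and $\Phi(\infty)=0$. In particular, $p\ge1$. Define
$$
D(z)=\prod_{i=1}^p(1-z_iz^{-1}),\qquad\Gamma(z)=D(z)D(1/z)\Phi(z). \tag{6}
$$
Both have real coefficients. The function $\Gamma$ has no pole in $\mathbb C\setminus\{0\}$. It is $O(z^{1-p})$ at the origin and $O(z^{p-1})$ at infinity. It is therefore a Laurent polynomial that satisfies (3).

We apply Theorem 1 with the filter $D(z)I$. Since $|z_i|<1$, the eigenvalues of $A$ have negative real parts, so that $s=\rho*w$ is a CARMA process. Its increments $\Delta s(k)=u[k]$ have the spectrum $\Gamma$. The spectrum of its samples is therefore $\Gamma(z)/(D(z)D(1/z))=\Phi(z)$. Finally, $H(\zeta)=O(\zeta^{-\nu-1})$ when $\rho$ vanishes to order $\nu$ at $0^+$. ∎

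**Corollary 1 (Scalar criterion).** The ARMA$(p,q)$ spectrum (1) is embeddable if and only if $q<p$ and $\Theta$ has no zero on the unit circle. In particular, every stationary AR$(p)$ process with $p\ge1$ is embeddable.

The assertion of [6] thus becomes true once the processes of [8] are removed and the bound on the order is dropped. We next show that no other bound in terms of $p$ and $q$ can take its place.

### B. The least order of an embedding

Fix a real scalar filter $D(z)=\prod_{i=1}^p(1-z_iz^{-1})$ with $0<|z_i|<1$, and let $D_{\min}=\min_\omega|D(e^{j\omega})|$. For $\Gamma$ as in (3), the *dynamic range* $\kappa$ is the least constant such that
$$
\Gamma(e^{j\omega})\preceq\kappa\,\Gamma(e^{j\omega'})\quad\text{for all }\omega,\omega'.
$$
For $d=1$, it is $\max\Gamma/\min\Gamma$. As before, $\lambda$ is the norm of a logarithm of the companion matrix, here that of $D(z)I$. It does not depend on $\Gamma$.

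**Theorem 3 (Logarithmic order).** For every such $\Gamma$, the spectrum $\Phi(z)=\Gamma(z)/(D(z)D(1/z))$ satisfies
$$
\frac{\log\kappa-\log(4^p/D_{\min}^2)}{2p+12}\ \le\ N(\Phi)\ \le\ 8pd\log\kappa+2pd\big(8\lambda+4\log(72pd)+5\big).
$$

*Proof:* A change of coordinates in $\mathbb R^d$ affects neither $\kappa$ nor $N(\Phi)$, so we may assume that $\gamma[0]=I$. Averaging the definition of $\kappa$ over $\omega$ gives $\Gamma\succeq I/\kappa$. The upper bound is then Theorem 1 with $\delta=1/\kappa$ and $\mu=d$.

For the lower bound, let $f$ be the spectrum of any embedding of order $N$, and let $v\in\mathbb C^d$. The rational function $\varphi=v^*fv$ is non-negative on the imaginary axis. It can be written with the denominator $\det(\zeta I-A)\det(-\zeta I-A)$, of degree $2N$, and a numerator of lower degree. By Proposition 2 in the appendix and by (2), there is an $x\in[N,2N]$ such that
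$$
|v^*\Phi(z)v|\le e^{12N}\,v^*\Phi(e^{j\omega'})v\qquad\text{for }|z|=e^x\text{ and all }\omega'.
$$
On this circle, $|D(z)|\le2^p$ and $|D(1/z)|\le(2e^{2N})^p$. The Laurent polynomial $\psi(z)=v^*\Gamma(z)v$ therefore satisfies
$$
|\psi(z)|\le\frac{4^pe^{(2p+12)N}}{D_{\min}^2}\,\psi(e^{j\omega'}) \tag{7}
$$
for $|z|=e^x$. Since $\psi$ is real on the unit circle, $\psi(1/\bar z)=\overline{\psi(z)}$. Hence (7) also holds for $|z|=e^{-x}$, and, by the maximum principle, for $|z|=1$. As $v$ and $\omega'$ are arbitrary, $\kappa\le4^pe^{(2p+12)N}/D_{\min}^2$. ∎

The lower bound covers all embeddings, including those with poles that cancel in the sampled spectrum. Such hidden poles cannot improve on the logarithmic rate.

### C. Integrated processes and time averages

We now take $d=1$. For $n\ge0$, let $\mathcal F_n$ be the set of nonzero even real rational functions that are $O(\zeta^{-2})$ at infinity, non-negative on the imaginary axis, and have no pole there except one of order at most $2n$ at the origin. By spectral factorization, these are the generalized spectra of the equations
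$$
\big(\tfrac d{dt}\big)^nP\big(\tfrac d{dt}\big)s=Q\big(\tfrac d{dt}\big)w,\qquad\deg Q<n+\deg P, \tag{8}
$$
with $P$ stable and $Q\neq0$. The $n$th differences of $s[k]$ are stationary, with spectrum $|1-e^{j\omega}|^{2n}\mathcal Pf(e^{j\omega})$.

**Theorem 4 (Unit roots).** Let $\Phi(z)=\Phi(1/z)$ be a real rational function with no pole on the unit circle except one of order at most $2n$ at $z=1$. Then $\Phi=\mathcal Pf$ for some $f\in\mathcal F_n$ if and only if
$$
\Phi(0)=0\qquad\text{and}\qquad\inf_{0<|\omega|\le\pi}\Phi(e^{j\omega})>0 .
$$
In that case, one can choose $f=O(\zeta^{-2\nu-2})$ for any $\nu\ge0$.

*Proof:* The first condition is necessary by Property 1. So is the second, because the terms with $k\ne0$ in (2) add up to a continuous, strictly positive function of $\omega\in[-\pi,\pi]$.

Conversely, the order of the pole is even by symmetry, and we may assume that it is exactly $2n$. The case $n=0$ is Theorem 2. Let $n\ge1$, and denote the infimum by $2c$. The function $[\omega^{2n}(\Phi(e^{j\omega})-c)]^{1/2}$ is even, analytic and positive near $0$. Its Taylor polynomial $T$ of degree $2n$ satisfies
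$$
T(\omega)^2/\omega^{2n}=\Phi(e^{j\omega})-c+O(\omega^2).
$$
Choose $\omega_1\in(0,\pi)$ such that the left-hand side is at most $\Phi(e^{j\omega})-c/2$ for $0<|\omega|\le\omega_1$. With $K=n+\nu+1$ and $a>0$, define
$$
f_a(j\omega)=\frac{T(\omega)^2}{\omega^{2n}\big(1+(\omega/a)^{2K}\big)} .
$$
This function belongs to $\mathcal F_n$ and is $O(\omega^{-2\nu-2})$. For $|\omega|\ge\omega_1$, it is at most $C_1a^{2K}/\omega^2$, with $C_1$ independent of $a$. For small $a$, we therefore have $\mathcal Pf_a\le\Phi-c/4$ on the unit circle away from $z=1$.

Since $K>n$, the difference $\Phi-\mathcal Pf_a$ has no pole at $z=1$. It is thus a strictly positive rational spectrum, and it vanishes at the origin by Property 1. Theorem 2 writes it as $\mathcal Pf'$ for a CARMA spectrum $f'=O(\zeta^{-2\nu-2})$. We take $f=f_a+f'$. ∎

An ARIMA$(p,n,q)$ model, with $\Theta(1)\neq0$, corresponds to (1) divided by $[(1-z)(1-1/z)]^n$. Theorem 4 shows that it is the sampled version of a model (8) if and only if $q<p+n$ and $\Theta$ has no zero on the unit circle.

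The theorem also settles the case of time averages. If $s$ is a CARMA process with spectrum $f$, then $y[k]=\int_{k-1}^ks(t)dt$ has the spectrum
$$
(1-z)(1-1/z)\,\mathcal P\tilde f(z),\qquad\tilde f(\zeta)=-f(\zeta)/\zeta^2 .
$$
As $f$ runs through the nonzero CARMA spectra, $\tilde f$ runs through the elements of $\mathcal F_1$ that are $O(\zeta^{-4})$. We apply Theorem 4, with $n=\nu=1$, to (1) divided by $(1-z)(1-1/z)$. It follows that (1) is the spectrum of such averages if and only if $q\le p$ and $\Theta$ has no zero on the unit circle, except possibly a simple one at $z=1$.

### D. Abundance of embeddings

Embeddings are far from unique. They approximate every continuous-time spectrum that is compatible with the samples.

**Corollary 2 (Density).** Let $\Phi\not\equiv0$ be scalar and embeddable. Let $f_\infty\ge0$ be an even integrable function with $\sum_kf_\infty(\omega+2\pi k)=\Phi(e^{j\omega})$ almost everywhere. Then $f_\infty$ is a limit in $L_1(\mathbb R)$ of spectral densities of CARMA embeddings of $\Phi$.

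*Proof:* We view all spectra as functions of $\omega$. Let $0<\eta<1$. Choose an even, continuous, compactly-supported $h_0\ge0$ with $\|h_0-f_\infty\|_{L_1}<\eta$, and let $\Psi$ be its periodization. The function
$$
h=(1-\eta)\,h_0\,\Phi/\max(\Phi,\Psi)
$$
has a periodization that is at most $(1-\eta)\Phi$. Moreover, $\|h-f_\infty\|_{L_1}=O(\eta)$, because $\int_{-\pi}^\pi(\Psi-\Phi)_+\le\eta$.

With $x=1/(1+\omega^2)$, the function $(h/x)^{1/2}$ is continuous in $x\in[0,1]$. For any $\eta'>0$, Weierstrass' theorem gives a real polynomial $T$ such that the CARMA spectrum $f_1=xT(x)^2$ satisfies $|f_1-h|\le\eta'x$. For small $\eta'$, we have $\mathcal Pf_1<\Phi$ on the unit circle and $\|f_1-f_\infty\|_{L_1}=O(\eta)$.

By Property 1 and Theorem 2, $\Phi-\mathcal Pf_1=\mathcal Pf_2$ for a CARMA spectrum $f_2$. Its mass is $\int(f_\infty-f_1)=O(\eta)$. Hence $f_1+f_2$ is an embedding within $O(\eta)$ of $f_\infty$. ∎

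## V. Numerical construction of an embedding

The proofs translate into a finite procedure. Given a spectrum that meets the conditions of Theorem 2, the steps are:

- Removal of the constant kernel, and computation of $D$ and $\Gamma$ as in (6).
- Spectral factorization of $\Gamma-\delta I$, which gives the Gram matrix $G$.
- Computation of $\Lambda$, of the coefficients (5), and of the function $E$ in (4).
- Solution of the linear system $\mathcal T(S)=G$, whose coefficients are integrals of exponential polynomials.
- Extraction of $\rho$ from the first block row of $E(t)S^{1/2}$.

One may start with a small $m$ and stop as soon as the system has a positive-semidefinite solution. The embedding is then exact. Theorem 1 gives a value of $m$ at which this must happen.

## VI. Illustrative examples

### A. Vector autoregressions

Consider a stationary process $y[k]=Fy[k-1]+e[k]$, where $F$ is invertible and the white sequence $e$ has a positive-definite covariance. The matrix $F$ may have no real logarithm, in which case $y$ is not a sampled Ornstein–Uhlenbeck process. By Theorem 1 with $p=1$, it nevertheless has the covariance of a linear image of one.

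For an example of the opposite kind, let $x$ be a scalar AR(2) process and let $y[k]=(x[k],x[k-1])$. Both components are embeddable, and the joint spectrum vanishes at the origin. However, its kernel rotates with $\omega$, so that $y$ is not embeddable.

### B. A double pole

Let $D(z)=(1-az^{-1})^2$ with $0<a\le1$. For any real trigonometric polynomial $h$ of period one, the pieces
$$
b_0(t)=t\,a^th(t),\qquad b_1(t)=(1-t)\,a^{t+1}h(t)
$$
satisfy the recursion of Property 2. For $a=1$, the increments have the lag-one correlation
$$
\frac{1/4-v}{1/2+2v},\qquad v=\frac{\int_0^1(t-\frac12)^2h(t)^2dt}{\int_0^1h(t)^2dt}.
$$
The choice $h=1$ gives the triangular B-spline and the correlation $1/4$, which is the largest value available with only a double pole at the origin. The choice $h(t)=\sin^2(\pi t)$ adds double poles at $\pm2\pi j$. Then $v=\frac1{12}-\frac5{8\pi^2}$, and the correlation rises to about $0.426$. Higher powers of the sine bring it arbitrarily close to $1/2$, which is the upper limit for a moving average of order one.

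Now let $a<1$ and $\Theta(z)=1+\theta z^{-1}$ with $|\theta|\le1$. This ARMA(2,1) process is embeddable exactly when $|\theta|<1$. Its dynamic range is $\kappa=(1+|\theta|)^2/(1-|\theta|)^2$. By Theorem 3, the least order grows like $\log\frac1{1-|\theta|}$ as $|\theta|\to1$. This family alone therefore requires differential equations of arbitrarily high order.

## VII. Conclusion

We have shown that the B-spline description of sampled CARMA processes can be inverted. Aliased poles leave the support of the B-spline unchanged and give full control of its positive-definite Gram matrices. As a result, embeddability is decided by two elementary properties of the discrete spectrum, and the required order is logarithmic in the dynamic range.

Two questions remain. The constants in Theorem 3 do not match, so that we have determined the growth of $N(\Phi)$ but not its exact value. Also, for non-Gaussian noise our embeddings reproduce the covariance only. Deciding which non-Gaussian laws arise by sampling is a separate problem.

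## Appendix: A sampling inequality for rational functions

The following result bounds a rational function along a vertical line by its samples on the imaginary axis. The line is selected by averaging logarithms, in the spirit of Cartan's lemma.

**Proposition 2.** Let $N\ge1$ and $\varphi=Q/P$, where $\deg P=2N$, $\deg Q<2N$, and $P$ has no zero on the imaginary axis. There is an $x\in[N,2N]$ such that, for all real $\omega$ and $\omega'$,
$$
\sum_k|\varphi(x+j\omega+2\pi jk)|\le e^{12N}\sum_k|\varphi(j\omega'+2\pi jk)| .
$$

*Proof:* Let $\alpha_1,\dots,\alpha_{2N}$ be the zeros of $P$. For every real $a$,
$$
\frac1N\int_N^{2N}\log\Big(1+\frac{7N}{|x-a|}\Big)dx\le2\int_0^{1/2}\log\Big(1+\frac7t\Big)dt\le1+\log15<4 .
$$
Summing over $a=\mathrm{Re}\,\alpha_i$, we find an $x\in[N,2N]$ such that
$$
\prod_{i=1}^{2N}\Big(1+\frac{7N}{|x-\mathrm{Re}\,\alpha_i|}\Big)\le e^{8N}. \tag{9}
$$

Put $\zeta=x+j\omega$ and $\zeta_k=j(\omega'+2\pi k)$. Let $J(\zeta)$ be the set of the $2N$ consecutive integers $k$ for which $-2\pi N<\omega'+2\pi k-\omega\le2\pi N$. For these indices, $|\zeta-\zeta_k|\le7N$. Lagrange interpolation of $Q$ gives
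$$
\varphi(\zeta)=\sum_{k\in J(\zeta)}\varphi(\zeta_k)\,\frac{P(\zeta_k)}{P(\zeta)}\prod_{l\in J(\zeta)\setminus\{k\}}\frac{\zeta-\zeta_l}{\zeta_k-\zeta_l}.
$$
Since $|\zeta_k-\alpha_i|\le|\zeta-\alpha_i|+7N$, inequality (9) bounds $|P(\zeta_k)/P(\zeta)|$ by $e^{8N}$. With $n=2N-1$, the modulus of the product is, for some $0\le i\le n$, at most
$$
\frac{(7N)^n}{(2\pi)^n\,i!\,(n-i)!}\le\frac{(7N/\pi)^n}{n!}\le e^{3N}.
$$
Consequently,
$$
|\varphi(\zeta)|\le e^{11N}\sum_{k\in J(\zeta)}|\varphi(\zeta_k)| .
$$
We sum this inequality over the translates of $\zeta$ by $2\pi j\mathbb Z$. Each index $k$ occurs $2N$ times, and $2N\le e^N$. ∎
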